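\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{case}{Case}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\so{\mathbb S^1}
\def\va{\varphi}
\def\ve{\varepsilon}
\def\one{\mathbf 1}
\def\dist{\operatorname{dist}}
\def\Range{{\it Range. }}
\def\Concl{\par\noindent{\it Conclusion. }}

\title{The lifting problem in Besov spaces: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a smooth, bounded, simply connected domain. A \emph{phase} of a map $u:\Omega\to\so$ is a real function $\va$ such that $u=e^{i\va}$. A function space has the \emph{lifting property} if each of its $\so$-valued maps has a phase in the same space. This is classical for $C^k$. For $W^{s,p}$, Bourgain, Brezis and Mironescu \cite{BBM} showed that the property holds exactly when $sp<1$, or $sp\ge n$, or [$s\ge1$ and $sp\ge2$]. For later work on Sobolev maps, see \cite{BC,Ng,Mi,BM,MVS,VS}.

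Mironescu, Russ and Sire \cite{MRS} considered the Besov spaces $B^s_{p,q}$ with $1\le p<\infty$ and $1\le q\le\infty$. For $s>0$, they proved the lifting property when
\begin{enumerate}
\item[(P1)] $sp<1$, or $sp>n$, or [$sp=n$, $s\le 1$ and $q<\infty$];
\item[(P2)] $s>1$ and either $sp>2$, or [$sp=2$ and $q\le p$], or [$sp=2=n$ and $q<\infty$].
\end{enumerate}
They disproved it when $n\ge2$ and either [$s<1$ and $1\le sp<n$], or $1\le sp<2$, or [$sp=2$ and $q=\infty$], always with the exception of [$sp=1$ and $q=\infty$]. Five ranges were left open:
\begin{enumerate}
\item[(a)] $s>1$, $sp=2$, $p<q<\infty$, $n\ge3$;
\item[(b)] $s=1$, $2\le p<n$, except for $p=2$ with $q\in\{2,\infty\}$;
\item[(c)] $s\le 1$, $sp=n\ge3$, $q=\infty$;
\item[(d)] $sp=1$, $q=\infty$;
\item[(e)] $s=0$, unless $L^\infty\subset B^0_{p,q}$.
\end{enumerate}

We settle all five. The answer is positive in (a), (c) and (e). It is negative in (d), even on an interval. In (b), it is positive if and only if $q=p$. Our arguments also apply when $p<1$ or $q<1$, so we obtain the classification for all $s\in\R$, $0<p<\infty$ and $0<q\le\infty$.

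\medskip
The positive results with $s>0$ come from splitting the increment $\va(x+h)-\va(x)$ into a principal value, determined by $u$, and a \emph{winding} $w_h(x)\in2\pi\Z$. The principal value always has the required regularity. Suppose that the set where $|u(x+h)-u(x)|\ge1$ has measure $o(|h|^2)$. By subdividing segments and triangles, we then construct a phase whose winding is an explicit dyadic sum. This sum is estimated by the triangle inequality when $s>1$ (Case \ref{c2}), by Young's inequality when $sp=n$ (Case \ref{c3}), and through its Haar coefficients when $s=1$ (Case \ref{c4}). No Jacobian or restriction theorem is needed. When $s\le0$, we add integer-valued oscillations to an arbitrary phase (Case \ref{c5}).

\medskip
The counterexample for (d) makes infinitely many fast turns around the circle (Case \ref{c6}). The one for (b) exploits the fact that, as $N\to\infty$, the $B^1_{p,q}$ norm of $e^{iN\psi}$ detects only the distribution function of $|\nabla\psi|$ (Case \ref{c9}).

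\medskip
Several ingredients have precedents. Counting only the large increments of $u$ goes back to \cite{BBN,Ng}, and phases are estimated along segments in \cite{MVS,VS}. Our splitting is akin to the theorem, due to Bourgain, Brezis, Mironescu and Nguyen, that maps in $W^{s,p}$ with $s<1$ and $sp\ge2$ have a phase in $W^{s,p}+W^{1,sp}$ (see \cite{Mi,Ng,BM,VS}). That theorem would give another route to Case \ref{c4}. The vortex and the scaling obstruction come from \cite{BBM}, and the parity argument for integer-valued functions from \cite{MRS}. Lemma \ref{test} is a concrete form of non-embeddings between Besov and Lorentz--Sobolev spaces, for which see Seeger and Trebels \cite{ST}. The only lifting result that we use without proof is (P1).

\medskip
Here are the results. In the first two statements, $s\in\R$, $0<p<\infty$ and $0<q\le\infty$.

\begin{theorem}\label{pos}
The space $B^s_{p,q}(\Omega)$ has the lifting property if one of the following holds:
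\begin{enumerate}
\item $sp<1$ (this includes $s\le0$), or $sp>n$;
\item $sp=n$, and either $q<\infty$ or $n\ge3$;
\item $s>1$, and either $sp>2$ or [$sp=2$ and $q<\infty$];
\item $s=1$ and $p=q\ge2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{neg}
The lifting property fails in all the remaining cases, namely:
\begin{enumerate}
\item $sp=1$ and $q=\infty$, in every dimension;
\item $n\ge2$, and either $1\le sp<2$ or [$sp=2$ and $q=\infty$];
\item $0<s<1$ and $1\le sp<n$;
\item $s=1$, $2\le p<n$ and $q\ne p$.
\end{enumerate}
\end{theorem}

When $s=1$ we can say more. The second item below answers another question left open in \cite{MRS}.

\begin{theorem}\label{one}
Let $1\le p<\infty$ and $0<q,r\le\infty$.
\begin{enumerate}
\item Assume that $2\le p<n$. Every $u\in B^1_{p,q}(\Omega;\so)$ has a phase in $B^1_{p,r}$ if and only if $q\le p\le r$.
\item The map $\va\mapsto e^{i\va}$ sends $B^1_{p,q}(\Omega;\R)$ into $B^1_{p,q}$ if and only if $p\ge n$ or $p=q\le2$.
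\end{enumerate}
\end{theorem}

Thus, when $1\le p<n$, the equality $B^1_{p,q}(\Omega;\so)=\{e^{i\va};\ \va\in B^1_{p,q}(\Omega;\R)\}$ holds for $H^1=B^1_{2,2}$ only.

Section \ref{s2} fixes the definitions. Theorems \ref{pos} and \ref{neg} are proved in Sections \ref{s3} and \ref{s4}, and Theorem \ref{one} in Section \ref{s5}. The lemmas on which these proofs rest are collected in Section \ref{s6}, which does not depend on Sections \ref{s3}--\ref{s5}.

\section*{Notation, framework}
\begin{enumerate}
\item $\Omega^t:=\{x;\ \dist(x,\Omega)<t\}$, $|E|$ is the measure of $E$, and $e_1:=(1,0,\dots,0)$.
\item $\Delta_hf(x):=f(x+h)-f(x)$, and $\Delta_h^M$ is the $M$-th iterate. On an open set, $\Delta^M_hf(x)$ is taken to be $0$ unless $x,x+h,\dots,x+Mh$ all lie in that set.
\item For an $\so$-valued map $u$ with phase $\va$, we set
\begin{gather*}
a_h(x):=\operatorname{Arg}\big(u(x+h)\overline{u(x)}\big)\in(-\pi,\pi],\qquad w_h:=\Delta_h\va-a_h\in2\pi\Z,\\
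d_h(x):=a_{h/2}(x)+a_{h/2}(x+h/2)-a_h(x)\in\{0,\pm2\pi\}.
\end{gather*}
The quantities $\Delta_h^{M-1}a_h$ and $\Delta_h^{M-1}w_h$ follow the same convention as their sum $\Delta_h^M\va$.
\item If $u$ is defined on the open set $U$, then
\[
\beta(t):=\sup_{|h|\le t}\big|\{x;\ x,x+h\in U,\ |u(x+h)-u(x)|\ge1\}\big|.
\]
\end{enumerate}

\section{Basic facts on Besov spaces}\label{s2}

\subsection{Positive smoothness}

Let $s>0$ and let $M>s$ be an integer. A function $f\in L^p(\Omega)$ belongs to $B^s_{p,q}(\Omega)$ if
\[
|f|_{B^s_{p,q}}:=\big\|\big(2^{js}\omega_M(f,2^{-j})_p\big)_{j\ge0}\big\|_{\ell^q}<\infty,\qquad
\omega_M(f,t)_p:=\sup_{|h|\le t}\|\Delta_h^Mf\|_{L^p(\Omega)}.
\]
The following facts are standard; see \cite{DS,SV,Di} and \cite[Section 1.11]{T3}.

\begin{proposition}\label{facts}
\begin{enumerate}
\item $B^s_{p,q}(\Omega)$ is a quasi-Banach space which does not depend on $M$. It consists of the restrictions of functions in $B^s_{p,q}(\R^n)$.
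\item If $s>n(1/p-1)$, in particular if $p\ge1$, it coincides with the Fourier-analytic space used in \cite{MRS}.
\item If $p\ge1$ and $\delta>0$, then $f\in L^p$ belongs to $B^1_{p,p}$ if and only if $\int_{|h|\le\delta}\|\Delta^2_hf\|_{L^p}^p\,|h|^{-n-p}\,dh<\infty$.
\item If $s<1\le p$, then $B^s_{p,q}(\Omega)$ is the real interpolation space $(L^p,W^{1,p})_{s,q}$.
\end{enumerate}
\end{proposition}

When $0<s\le n(1/p-1)$ the two definitions differ, and our theorems concern the one by differences.

We fix $\delta\in(0,1)$ so small that $U:=\Omega^{4\delta}$ is a smooth simply connected domain, and that the normal reflection across $\partial\Omega$ is a diffeomorphism between the inner and outer collars of width $4\delta$. By item 4, extension by reflection maps $B^s_{p,q}(\Omega;\so)$ into $B^s_{p,q}(U;\so)$ when $s<1\le p$.

For bounded $f$ we have $|\Delta_h^Mf|^{p/\theta}\lesssim|\Delta_h^Mf|^p$. This gives the Gagliardo--Nirenberg inclusion
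\begin{equation}\label{GN}
B^s_{p,q}\cap L^\infty\subset B^{\theta s}_{p/\theta,q/\theta},\qquad 0<\theta\le1.
\end{equation}

\subsection{Nonpositive smoothness}

For $s\le0$, $B^s_{p,q}(\Omega)$ consists of the restrictions of the tempered distributions $f$ such that $(2^{ks}\|f*K_k\|_{L^p})_{k\ge0}\in\ell^q$. Here $(K_k)$ are Littlewood--Paley kernels: $K_0$ and $K$ are Schwartz functions, $\int K=0$, and $K_k=2^{kn}K(2^k\cdot)$ for $k\ge1$. As in \cite{MRS}, the map $u$ is then assumed to be measurable, and the phase is sought in $L^1_{loc}\cap B^s_{p,q}$. We will use the inclusions $B^0_{p,q}(\Omega)\subset B^s_{p',q}(\Omega)$ for $s\le0$ and $p'\le p$ \cite[Section 3.3.1]{T1}.

\section{Positive cases}\label{s3}

We first extend (P1) to small values of $p$ and $q$.

\begin{case}\label{c1}
\Range $s>0$, and either $sp<1$, or $sp>n$, or [$sp=n$ and $q<\infty$].
\Concl The lifting property holds.
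\end{case}
\begin{proof}
For small $\theta$ we have $\theta s<1$, $p/\theta\ge1$ and $q/\theta\ge1$. The space $B^{\theta s}_{p/\theta,q/\theta}$ is then covered by (P1), that is, by \cite[Theorem 1.1, items 1--3]{MRS}. Apply Corollary \ref{transfer}.
\end{proof}

The next three cases share the following setting. Let $u\in B^s_{p,q}(\Omega;\so)$, and choose $\theta\in(0,1]$ with $\theta s<1\le p/\theta$. By \eqref{GN} and reflection, we may regard $u$ as a map in $B^{\theta s}_{p/\theta,q/\theta}(U;\so)$. Chebyshev's inequality gives $\beta(t)\le\omega_1(u,t)_{p/\theta}^{p/\theta}$, and therefore
\begin{equation}\label{bj}
b_j:=2^{js}\beta(2^{-j})^{1/p}\quad\text{satisfies}\quad (b_j)_{j\ge0}\in\ell^q.
\end{equation}
If $sp>2$, or if $sp=2$ and $q<\infty$, it follows that $\beta(t)=o(t^2)$. We then let $\va$ be the phase given by Lemma \ref{canon}. By \eqref{defect} and \eqref{sum},
\begin{equation}\label{wr}
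\|w_h\|_{L^r(\Omega^{2\delta})}\lesssim\sum_{k\ge0}2^k\beta(2^{-k}|h|)^{1/r},\qquad |h|\le\delta,\ 1\le r<\infty.
\end{equation}
We also note that, for open $V\subset\Omega^{2\delta}$,
\begin{equation}\label{integ}
\sup_{|h|\le\delta}\|w_h\|_{L^r(V)}<\infty\ \Longrightarrow\ \va\in L^r(V).
\end{equation}
Indeed, $a_h$ is bounded, so Fubini's theorem gives $\va\in L^r(B(x,\delta))$ for a.e.\ $x\in V$. Finitely many of these balls cover $\overline V$.

\begin{case}\label{c2}
\Range $s>1$, and either $sp>2$ or [$sp=2$ and $q<\infty$].
\Concl The lifting property holds.
\end{case}
\begin{proof}
We may assume that $p\ge1$. Otherwise, use Corollary \ref{transfer} with $\theta=p$, noting that $\theta s=sp>1$. By \eqref{wr}, for $2^{-j}\le\delta$,
\[
2^{js}\sup_{|h|\le2^{-j}}\|w_h\|_{L^p(\Omega)}\lesssim\sum_{k\ge0}2^{-k(s-1)}b_{j+k}.
\]
Convolution with a geometrically decaying sequence preserves $\ell^q$ for every $q>0$. Since $s>1$, the right-hand side is thus in $\ell^q$. Moreover, $\va\in L^p(\Omega)$ by \eqref{wr} and \eqref{integ}. As $\|\Delta_h^{M-1}w_h\|_{L^p}\le2^{M-1}\|w_h\|_{L^p(\Omega)}$, Lemma \ref{crit} shows that $\va\in B^s_{p,q}$.
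\end{proof}

\begin{case}\label{c3}
\Range $sp=n\ge3$ and $q=\infty$.
\Concl The lifting property holds.
\end{case}
\begin{proof}
By Corollary \ref{transfer} we may assume that $s<1$. Then $p>n$ and $u\in B^s_{p,\infty}(U)$. We have $|a_h|\le\frac\pi2|\Delta_hu|$ and $\beta(t)\lesssim t^n$. Using \eqref{wr}, we get
\[
\|a_h\|_{L^p(\Omega^{2\delta})}\lesssim|h|^s,\qquad \|w_h\|_{L^1(\Omega^{2\delta})}\lesssim|h|^n,\qquad |h|\le\delta.
\]
In particular $\va\in L^1(\Omega^{2\delta})$. For $0<t\le\delta/4$, set $\rho_t:=\one_{B(0,t)}/|B(0,t)|$ and $\va_t:=\va*\rho_t$. Since $\|\rho_t\|_{L^p}\sim t^{s-n}$, Young's inequality gives
\begin{equation}\label{young}
\|\Delta_h\va_t\|_{L^p(\Omega^\delta)}\le\|a_h\|_{L^p(\Omega^{2\delta})}+\|\rho_t\|_{L^p}\|w_h\|_{L^1(\Omega^{2\delta})}\lesssim t^s,\qquad |h|\le2t.
\end{equation}
(Here $\Delta_h\va_t$ is evaluated at every point of $\Omega^\delta$.) Next, write
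\[
\va_t-\va_{t/2}=(\va_t-\va_t*\rho_{t/2})+(\va_{t/2}*\rho_t-\va_{t/2}).
\]
Both terms are averages of differences covered by \eqref{young}, so $\|\va_t-\va_{t/2}\|_{L^p(\Omega^\delta)}\lesssim t^s$. Summing over the scales $2^{-k}t$, we find that $\|\va-\va_t\|_{L^p(\Omega^\delta)}\lesssim t^s$. Hence $\va\in L^p(\Omega)$, and \eqref{young} with $t=|h|$ yields $\|\Delta_h\va\|_{L^p(\Omega)}\lesssim|h|^s$.
\end{proof}

\begin{case}\label{c4}
\Range $s=1$ and $p=q\ge2$.
\Concl The lifting property holds.
\end{case}
\begin{proof}
Let $I$ run over the dyadic subintervals of $[0,1)$, and let $I^-,I^+$ be the left and right halves of $I$. For $p\ge2$ we have
\begin{equation}\label{haar}
\sum_I|I|^{1-p}\Big|\int_{I^+}g-\int_{I^-}g\Big|^p\le\|g\|^p_{L^p(0,1)}.
\end{equation}
Indeed, consider the map $g\mapsto\big(|I|^{-1}(\int_{I^+}g-\int_{I^-}g)\big)_I$, with the index $I$ given the weight $|I|$. It is a contraction on $L^2$, by Bessel's inequality, and on $L^\infty$. The Riesz--Thorin theorem gives \eqref{haar}.

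Fix $|H|\le\delta$ and set $H_k:=2^{-k}H$. For $x\in\Omega^\delta$ and $I=[l2^{-k},(l+1)2^{-k})$, put
\[
d_I:=d_{H_k}(x+lH_k),\qquad w_I:=w_{H_k}(x+lH_k).
\]
By \eqref{sum}, for a.e.\ $x$ only finitely many $d_I$ are nonzero, and $w_I=\sum_{I'\subset I}d_{I'}$. Define
\[
g_x:=\sum_I\frac{d_I}{|I|}\,\one_I .
\]
The intervals containing $I$ contribute equally to the integrals of $g_x$ over $I^+$ and over $I^-$. Therefore
\begin{equation}\label{coef}
\int_0^1g_x=w_H(x),\qquad \int_{I^+}g_x-\int_{I^-}g_x=w_{I^+}-w_{I^-}=\big(\Delta_{H_{k+1}}w_{H_{k+1}}\big)(x+lH_k).
\end{equation}
Summing a geometric series, we see that $|g_x(\tau)|\le4\pi\max\{|I|^{-1};\ \tau\in I,\ d_I\ne0\}$ wherever $g_x(\tau)\ne0$. Hence $\|g_x\|_{L^p}^p\lesssim\sum_{d_I\ne0}|I|^{1-p}$. By \eqref{defect} and \eqref{bj},
\begin{equation}\label{gp}
\int_{\Omega^\delta}\|g_x\|^p_{L^p}\,dx\lesssim\sum_{k\ge0}2^k\,2^{k(p-1)}\beta(2^{-k})=\sum_{k\ge0}b_k^p<\infty,
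\end{equation}
uniformly in $H$.

The first identity in \eqref{coef}, together with \eqref{integ}, shows that $\va\in L^p(\Omega)$. Now insert the second identity in \eqref{haar} and integrate over $x\in\Omega^\delta$. For each of the $2^k$ values of $l$, the set $\Omega^\delta+lH_k$ contains $\Omega$. Thus \eqref{gp} gives
\[
\sum_{k\ge1}2^{kp}\|\Delta_{H_k}w_{H_k}\|^p_{L^p(\Omega)}\le C,\qquad |H|\le\delta.
\]
Integrating over $\delta/2<|H|\le\delta$, we obtain
\[
\int_{|h|\le\delta/2}\|\Delta_hw_h\|^p_{L^p(\Omega)}\,|h|^{-n-p}\,dh<\infty.
\]
The same holds for $\Delta_ha_h$ by \eqref{regular}, and hence for $\Delta_h^2\va$. We conclude by Proposition \ref{facts}, item 3.
\end{proof}

\begin{case}\label{c5}
\Range $s\le0$.
\Concl The lifting property holds. In fact, every measurable $u:\Omega\to\so$ has one phase which belongs to $L^p\cap B^s_{p,q}$ for all $s\le0$, $0<p<\infty$ and $0<q\le\infty$.
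\end{case}
\begin{proof}
It suffices to consider $s=0$ and $p\ge1$. Suppose that $f\in L^p(\R^n)$ has zero mean on the dyadic cubes of side $2^{-j}$, with $j\ge0$, and is constant on those of side $2^{-j-m}$. Then
\begin{equation}\label{step}
\|f\|_{B^0_{p,q}}\lesssim(m+1)^{1/q}\|f\|_{L^p}.
\end{equation}
To see this, note first that $\|f*K_k\|_{L^p}\lesssim\|f\|_{L^p}$ for all $k$. If $k\le j$, subtract from the kernel its value at the center of each cube of side $2^{-j}$; this gives $\|f*K_k\|_{L^p}\lesssim2^{k-j}\|f\|_{L^p}$. If $k>j+m$, use $\int K_k=0$ and $\|\Delta_hf\|_{L^p}\lesssim(2^{j+m}|h|)^{1/p}\|f\|_{L^p}$; this gives $\|f*K_k\|_{L^p}\lesssim2^{(j+m-k)/p}\|f\|_{L^p}$. These bounds imply \eqref{step}.

Write $u=e^{2\pi ig}$ with $g$ measurable and $0\le g<1$, and extend $g$ by zero. Set $g_0:=0$. For $m\ge1$, choose $g_m$ with values in $[0,1]\cap2^{-m}\Z$, constant on the dyadic cubes of side $2^{-j_m}$, and such that $\|g-g_m\|_{L^1}\lesssim2^{-m}$. We may take $j_m\ge0$ increasing.

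Let $r_m:=g_m-g_{m-1}$. On a dyadic cube $Q$ of side $2^{-j_m}$, $r_m$ equals some $c\in[-1,1]\cap2^{-m}\Z$. Divide $Q$ into $2^{mn}$ equal cubes. Let $z_m:=\operatorname{sgn}c$ on $|c|2^{mn}$ of them, and $z_m:=0$ on the others. Then $f_m:=r_m-z_m$ has zero mean on $Q$, and $|f_m|\le1$. Moreover,
\[
\|f_m\|_{L^p}^p\le\|f_m\|_{L^1}\le2\|r_m\|_{L^1}\lesssim2^{-m}.
\]
By \eqref{step}, the series $\va:=2\pi\sum_mf_m$ converges in $L^p\cap B^0_{p,q}$, for all $p\ge1$ and all $q$. Since $\sum\|z_m\|_{L^1}<\infty$, the function $g-\va/2\pi=\sum z_m$ is integer-valued a.e. Thus $\va$ is a phase of $u$.
\end{proof}

Cases \ref{c1}--\ref{c5} prove Theorem \ref{pos}.

\section{Negative cases}\label{s4}

\begin{case}\label{c6}
\Range $sp=1$, $q=\infty$ and $n\ge1$.
\Concl The lifting property fails.
\end{case}
\begin{proof}
After a translation and a dilation, $\Omega$ contains $[0,2]\times[0,1]^{n-1}$. Let $M\ge2$ be a power of $2$ with $M>s$. Take $f\in C^\infty(\R)$ equal to $2\pi$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set
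\[
f_j(x):=f\big(4^j(x_1-2^{-j})\big),\qquad u:=1+\sum_{j\ge2}(e^{if_j}-1).
\]
The terms of the sum are supported in the disjoint slabs $2^{-j}\le x_1\le2^{-j}+4^{-j}$, so $|u|=1$. On $\{x_1>0\}$, the function $\psi:=\sum_{j\ge2}f_j$ is a smooth phase of $u$. At each point, at most $M+1$ terms contribute to $\Delta_h^Mu$. Since $Mp>1$,
\[
\|\Delta_h^Mu\|_{L^p}^p\lesssim\sum_j4^{-j}\min(1,4^j|h|)^{Mp}\lesssim|h|.
\]
Thus $u\in B^{1/p}_{p,\infty}$.

Suppose that $u$ has a phase $\va\in B^{1/p}_{p,\infty}$. Then, for some $A$,
\begin{equation}\label{At}
\big|\{|\Delta^M_{te_1}\va|\ge\pi\}\big|\le At,\qquad0<t\le1.
\end{equation}
On $\{x_1>0\}$, set $z:=(\va-\psi)/2\pi\in\Z$ and $\chi:=(-1)^z$. We claim that
\begin{equation}\label{chi}
\big|\{x\in(0,1]\times[0,1]^{n-1};\ \chi(x+Mte_1)\ne\chi(x)\}\big|\le At,\qquad0<t\le1/M.
\end{equation}
Fix $\ve>0$. Let $t':=t/m$, with the integer $m$ so large that $|\Delta^M_{t'e_1}\psi|\le\pi$ for $x_1\ge\ve$. Let $x$ be in the set \eqref{chi}, with $x_1\ge\ve$. Then $\chi(y+Mt'e_1)\ne\chi(y)$ at one of the points $y=x+lMt'e_1$, $0\le l<m$. At such a point, $\Delta^M_{t'e_1}z$ is odd by \eqref{parity}, so $|\Delta^M_{t'e_1}\va(y)|\ge\pi$. By \eqref{At}, these $x$ form a set of measure at most $mAt'=At$. Letting $\ve\to0$ proves \eqref{chi}.

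Now let $t=4^{-J}$. For $J<j\le2J-\log_2(4M)$, consider the disjoint sets
\[
X_j:=\big(2^{-j}-(M-\tfrac12)t,\ 2^{-j}-(M-1)t\big)\times[0,1]^{n-1},\qquad|X_j|=t/2.
\]
We have $4^{-j}\le t/4$ and $Mt\le2^{-j}/4$. Hence, for $x\in X_j$, the points $x+lte_1$ with $l<M$ lie between slabs $j+1$ and $j$. The point $x+Mte_1$ lies beyond slab $j$, and before the next one. Therefore $\Delta^M_{te_1}\psi=-2\pi$ on $X_j$.

If moreover $\chi(x+Mte_1)=\chi(x)$, then $\Delta^M_{te_1}z(x)$ is even, and so $|\Delta^M_{te_1}\va(x)|\ge2\pi$. Thus each point of $\bigcup X_j$ lies in one of the sets in \eqref{At} and \eqref{chi}. This gives
\[
\big(J-\log_2(4M)\big)\,t/2\le2At,
\]
which is false for large $J$.
\end{proof}

In the next two cases we may exclude [$sp=1$ and $q=\infty$], so that Lemma \ref{uniq} applies. For $p,q\ge1$, both are due to \cite{MRS}. We give the short proofs in order to cover all exponents.

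\begin{case}\label{c7}
\Range $n\ge2$, and either $1\le sp<2$ or [$sp=2$ and $q=\infty$].
\Concl The lifting property fails.
\end{case}
\begin{proof}
Assume that $0\in\Omega$. Let $x':=(x_1,x_2)$ and $u(x):=x'/|x'|$. We have $|\Delta_h^Mu(x)|\lesssim\min(1,|h|/|x'|)^M$. Taking $M>2/p$, we get $\|\Delta_h^Mu\|_{L^p}^p\lesssim|h|^2$, so $u\in B^{2/p}_{p,\infty}\subset B^s_{p,q}$. By Lemma \ref{uniq}, applied on small balls, a phase in $B^s_{p,q}$ would be continuous on $\Omega\cap\{x'\ne0\}$. This is impossible, because $u$ has degree one on small circles around $\{x'=0\}$.
\end{proof}

\begin{case}\label{c8}
\Range $0<s<1$ and $1\le sp<n$.
\Concl The lifting property fails.
\end{case}
\begin{proof}
We use the seminorm $[\,\cdot\,]_q$ defined in \eqref{semi}. Fix a nonzero $\psi\in C_c^\infty((0,1)^n;\R)$. Since $|\Delta_h^2e^{iN\psi}|\lesssim\min(1,N|h|)$, we have $[e^{iN\psi}-1]_q\lesssim N^s$, whereas $[N\psi]_q=N[\psi]_q$. Lemma \ref{glue} provides $\va$, smooth outside one point $x_0$, such that $u:=e^{i\va}\in B^s_{p,q}$ and $\va\notin B^s_{p,q}$. As $n\ge2$, the set $\Omega\setminus\{x_0\}$ is connected. By Lemma \ref{uniq}, a phase of $u$ in $B^s_{p,q}$ would differ from $\va$ by a constant, which is absurd.
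\end{proof}

\begin{case}\label{c9}
\Range $s=1$, $2\le p<n$ and $q\ne p$.
\Concl The lifting property fails. More generally, if $q>p$ or $r<p$, then some $u\in B^1_{p,q}(\Omega;\so)$ has no phase in $B^1_{p,r}$.
\end{case}
\begin{proof}
By Lemma \ref{expo}, for nonzero $\psi\in C^\infty_c((0,1)^n;\R)$ and $N$ a large power of $2$,
\[
\frac{[N\psi]_r}{1+[e^{iN\psi}-1]_q}\sim\frac{[\psi]_r}{\Lambda_q(\psi)}.
\]
By Lemma \ref{test}, the right-hand side is of order $J^{1/r-1/p}$ for $\psi=\psi'_J$, and of order $J^{1/p-1/q}$ for $\psi=\psi''_J$. It is therefore unbounded if $r<p$ or $q>p$. Lemma \ref{glue} provides $\va$, smooth outside one point, such that $u:=e^{i\va}\in B^1_{p,q}$ and $\va\notin B^1_{p,r}$. By Lemma \ref{uniq}, as in Case \ref{c8}, no phase of $u$ belongs to $B^1_{p,r}$.
\end{proof}

Cases \ref{c6}--\ref{c9} prove Theorem \ref{neg}. Inspection of the ranges shows that Theorems \ref{pos} and \ref{neg} are complementary.

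\section{Smoothness one}\label{s5}

\begin{proof}[Proof of Theorem \ref{one}]
If $q\le p\le r$, then $B^1_{p,q}\subset B^1_{p,p}\subset B^1_{p,r}$. Item 1 thus follows from Cases \ref{c4} and \ref{c9}. We turn to item 2.

\emph{Sufficiency.} Let $\va\in B^1_{p,q}(\Omega;\R)$. By \eqref{exp2},
\begin{equation}\label{expb}
|\Delta_h^2e^{i\va}|\le|\Delta_h^2\va|+4\min(1,|\Delta_h\va|)^2.
\end{equation}
If $p\ge n$, the Sobolev embedding $B^1_{p,q}\subset B^{1/2}_{2p,2q}$ \cite[Section 3.3.1]{T1} controls the last term, and $e^{i\va}\in B^1_{p,q}$.

If $p=q\le2$, extend $\va$ to an element of $B^1_{p,p}(\R^n)\subset F^1_{p,2}(\R^n)$ \cite[Section 2.3.2]{T1}. Every $\va\in F^1_{p,2}$ satisfies
\[
|\va(x)-\va(y)|\le|x-y|\,(g(x)+g(y))\quad\text{a.e., for some }0\le g\in L^p.
\]
For $p>1$ one may take a multiple of the maximal function of $|\nabla\va|$. For $p=1$ this is the theorem of Koskela and Saksman \cite{KS}. Now
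\[
\int_{\R^n}\int_{\R^n}\min(1,|h|g(x))^{2p}\,|h|^{-n-p}\,dh\,dx=C\|g\|_{L^p}^p,
\]
and likewise with $g(x+h)$. So \eqref{expb} and Proposition \ref{facts}, item 3, give $e^{i\va}\in B^1_{p,p}$.

\emph{Necessity.} Let $p<n$. By Lemma \ref{expo} and Lemma \ref{glue}, with $F(t)=t$, it suffices to show that $\Lambda_q(\psi)/[\psi]_q$ is unbounded unless $p=q\le2$. By Lemma \ref{test}, we may take $\psi=\psi'_J$ if $q>p$, and $\psi=\psi''_J$ if $q<p$.

If $q=p>2$, fix a nonzero real $\zeta\in C_c^\infty((0,1)^n)$ and let
\[
\psi(x):=\zeta(x)\sum_{\nu=1}^J2^{-\nu}\sin(2^\nu x_1).
\]
For $|h|\le2^{-j}\le1$ we have $2^j\|\Delta^2_h\psi\|_{L^p}\lesssim\sum_{\nu=1}^J2^{-|j-\nu|}$, so $[\psi]_p\lesssim J^{1/p}$. On the other hand, summing over $j$ under the integral gives $\Lambda_p(\psi)\sim\|\nabla\psi\|_{L^p}\ge\|\partial_1\psi\|_{L^2}$. Expanding the square and using the decay of the Fourier transform of $\zeta^2$, we see that $\|\partial_1\psi\|_{L^2}\gtrsim J^{1/2}$ for large $J$. The ratio is again unbounded.
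\end{proof}

\section{Analysis of phases}\label{s6}

\subsection{Reduction to the winding}

\begin{lemma}\label{crit}
Let $0<s<M$ and $u\in B^s_{p,q}(\Omega;\so)$. Then
\begin{equation}\label{regular}
\Big(2^{js}\sup_{|h|\le2^{-j}}\|\Delta_h^{M-1}a_h\|_{L^p(\Omega)}\Big)_{j\ge0}\in\ell^q.
\end{equation}
Consequently, a phase $\va\in L^p$ of $u$ belongs to $B^s_{p,q}$ if and only if \eqref{regular} holds with $w_h$ in place of $a_h$.
\end{lemma}
\begin{proof}
Let $x,\dots,x+Mh\in\Omega$, and set $\ve:=\max_{1\le k\le M}|\Delta_h^ku(x)|^{1/k}$. We claim that
\begin{equation}\label{pw}
|\Delta_h^{M-1}a_h(x)|\lesssim\ve^M.
\end{equation}
The left-hand side is at most $2^{M-1}\pi$, so we may assume that $\ve$ is small in terms of $M$. Consider the Newton polynomial
\[
P(t):=\overline{u(x)}\sum_{k=0}^M\binom tk\Delta_h^ku(x).
\]
It satisfies $P(l)=\overline{u(x)}\,u(x+lh)$ for $l=0,\dots,M$. On $[0,M]$ we have $|P-1|\le1/2$, and $|P^{(m)}|\lesssim\ve^m$ for $1\le m\le M$. By the chain rule, the principal logarithm $L:=\log P$ satisfies $|L^{(M)}|\lesssim\ve^M$. Since $|\operatorname{Im}L|<\pi/2$, we have $L(l+1)-L(l)=ia_h(x+lh)$. Hence $|\Delta_h^{M-1}a_h(x)|=|\Delta_1^ML(0)|\le\sup|L^{(M)}|$, which is \eqref{pw}.

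For $1\le k\le M$ and $\theta:=k/M$, we have
\[
2^{js}\big\||\Delta_h^ku|^{M/k}\big\|_{L^p}=\big(2^{j\theta s}\|\Delta_h^ku\|_{L^{p/\theta}}\big)^{1/\theta}.
\]
By \eqref{GN}, $u\in B^{\theta s}_{p/\theta,q/\theta}$, and $\theta s<k$. So \eqref{pw} implies \eqref{regular}. The last assertion follows from $\Delta_h^M\va=\Delta_h^{M-1}a_h+\Delta_h^{M-1}w_h$.
\end{proof}

\begin{corollary}\label{transfer}
Let $s>0$ and $0<\theta\le1$. If $B^{\theta s}_{p/\theta,q/\theta}$ has the lifting property, then so does $B^s_{p,q}$.
\end{corollary}
\begin{proof}
Let $u\in B^s_{p,q}(\Omega;\so)$ and $M>s$. By \eqref{GN}, $u$ has a phase $\va\in B^{\theta s}_{p/\theta,q/\theta}\subset L^p$. Since $\Delta_h^{M-1}w_h$ takes values in $2\pi\Z$,
\[
2^{js}\|\Delta_h^{M-1}w_h\|_{L^p}\le\big(2^{j\theta s}\|\Delta_h^{M-1}w_h\|_{L^{p/\theta}}\big)^{1/\theta}.
\]
Apply Lemma \ref{crit} in both spaces.
\end{proof}

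\subsection{A phase obtained by subdivision}

Call a pair $(x,y)$ \emph{good} if $|u(y)-u(x)|<1$. For a good pair, $|a_{y-x}(x)|<\pi/3$ and $a_{x-y}(y)=-a_{y-x}(x)$. If $(x,x+h/2)$ and $(x+h/2,x+h)$ are good, then $d_h(x)=0$. Therefore
\begin{equation}\label{defect}
\big|\{x;\ [x,x+h]\subset U,\ d_h(x)\ne0\}\big|\le2\beta(|h|).
\end{equation}

\begin{lemma}\label{canon}
Let $u:U\to\so$ be measurable, with $\beta(t)=o(t^2)$ as $t\to0$. Then $u$ has a measurable phase such that, for every $|h|\le\delta$ and a.e.\ $x\in\Omega^{2\delta}$,
\begin{equation}\label{sum}
w_h(x)=\sum_{k\ge0}\sum_{l=0}^{2^k-1}d_{2^{-k}h}(x+l2^{-k}h),
\end{equation}
and the sum has only finitely many nonzero terms.
\end{lemma}
\begin{proof}
We fix a Borel representative of $u$.

\emph{Step 1. Segments.} When $[x,x+h]\subset U$, set
\[
S_k(x,h):=\sum_{l=0}^{2^k-1}a_{2^{-k}h}(x+l2^{-k}h).
\]
Then $S_{k+1}-S_k$ is the inner sum in \eqref{sum}. By \eqref{defect}, the set of $x$ for which this inner sum has a nonzero term has measure at most $2^{k+1}\beta(2^{-k}|h|)$. This is summable in $k$. By the Borel--Cantelli lemma, for every $h$ and a.e.\ $x$, the double sum in \eqref{sum} has finitely many nonzero terms. In particular $S_k(x,h)$ is eventually constant.

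Its limit $S(x,h)$ is jointly measurable and satisfies $e^{iS(x,h)}=u(x+h)\overline{u(x)}$. Moreover, $S(x,h)-a_h(x)$ is the right-hand side of \eqref{sum}. It remains to find a phase with $\Delta_h\va=S(\cdot,h)$.

\emph{Step 2. Triangles.} Fix $h$ and $h'$. We claim that
\begin{equation}\label{cocycle}
S(x,h)+S(x+h,h')=S(x,h+h')
\end{equation}
for a.e.\ $x$ such that the closed triangle with vertices $x$, $x+h$, $x+h+h'$ lies in $U$. Divide this triangle into $4^k$ triangles, with vertices $x+2^{-k}(lh+mh')$, $0\le m\le l\le2^k$. All their edges are good, except for $x$ in a set of measure at most
\[
3\cdot4^k\,\beta\big(2^{-k}(|h|+|h'|)\big),
\]
and this tends to $0$ as $k\to\infty$. Suppose that all edges are good. The sum of the three principal values around a small triangle lies in $2\pi\Z\cap(-\pi,\pi)$, so it vanishes. When we add these identities, the interior edges cancel, and we obtain \eqref{cocycle} for $S_k$. Letting $k\to\infty$ proves the claim.

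\emph{Step 3. Local phases.} Let $B\subset U$ be a ball. By \eqref{cocycle} and Fubini's theorem, there is $x_0\in B$ such that
\[
S(x_0,x-x_0)+S(x,y-x)=S(x_0,y-x_0)\quad\text{for a.e. }(x,y)\in B^2,
\]
and such that $\va_B(x):=\operatorname{Arg}u(x_0)+S(x_0,x-x_0)$ is a phase of $u$ on $B$. Thus
\begin{equation}\label{local}
\va_B(y)-\va_B(x)=S(x,y-x)\quad\text{for a.e. }(x,y)\in B^2.
\end{equation}
Now fix any $h$. By \eqref{cocycle}, for a.e.\ $(x,y)$ with $x,x+h,y\in B$ we have $S(x,h)=S(x,y-x)+S(y,x+h-y)$. Applying \eqref{local} to both terms, we get $\Delta_h\va_B(x)=S(x,h)$ for a.e.\ $x\in B\cap(B-h)$.

\emph{Step 4. Gluing.} Consider the balls in $U$ with rational center and radius. By \eqref{local}, $\va_B-\va_{B'}$ is a constant in $2\pi\Z$ on $B\cap B'$. These constants form a cocycle, and so define a covering of $U$ with fiber $2\pi\Z$. This covering is trivial because $U$ is simply connected. Hence, after adding a constant in $2\pi\Z$ to each $\va_B$, these functions glue to a phase $\va$ on $U$. If $x\in\Omega^{2\delta}$ and $|h|\le\delta$, then $x$ and $x+h$ lie in one of the balls, and \eqref{sum} follows.
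\end{proof}

\subsection{Uniqueness of phases}

If $M\ge2$ is a power of $2$, then $\binom Ml$ is even for $0<l<M$. Hence, for integer-valued $z$,
\begin{equation}\label{parity}
\Delta_h^Mz(x)\equiv z(x+Mh)-z(x)\pmod2.
\end{equation}
The next proof adapts the parity argument of \cite{MRS}.

\begin{lemma}\label{uniq}
Assume that $sp>1$, or that $sp=1$ and $q<\infty$. Let $\va\in B^s_{p,q}(\Omega;\R)$. Let $\psi$ be a continuous real function on a connected open set $V\subset\Omega$, with $e^{i\va}=e^{i\psi}$ on $V$. Then $\va-\psi$ is constant on $V$.
\end{lemma}
\begin{proof}
Let $M>s$ be as in \eqref{parity}, and set $z:=(\va-\psi)/2\pi$. Let $B\Subset V$ be a ball. For small $h$ we have $|\Delta_h^M\psi|<\pi$ on $B$, so $\Delta^M_hz\ne0$ implies $|\Delta_h^M\va|>\pi$. Therefore
\begin{equation}\label{oh}
\big|\{x\in B;\ \Delta_h^Mz(x)\ne0\}\big|\le\omega_M(\va,|h|)_p^p=o(|h|).
\end{equation}
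By \eqref{parity}, $\chi:=(-1)^z$ satisfies $\|\chi(\cdot+Mh)-\chi\|_{L^1(B)}=o(|h|)$. Thus $\nabla\chi=0$, and $z$ has constant parity on $V$. After subtracting an integer, we may assume that $z$ vanishes on a set of positive measure. Then $z$ is even, and $z/2$ again satisfies \eqref{oh}. By induction, $z$ is divisible by every power of $2$, so $z=0$.
\end{proof}

\subsection{Rapidly oscillating phases}

In this subsection, $0<s\le1\le p$ and $\mathcal D:=C_c^\infty((0,1)^n;\R)\setminus\{0\}$. We set
\begin{equation}\label{semi}
[f]_q:=\Big\|\Big(2^{js}\sup_{|h|\le2^{-j}}\|\Delta_h^2f\|_{L^p(\R^n)}\Big)_{j\ge0}\Big\|_{\ell^q}.
\end{equation}

\begin{lemma}\label{glue}
Let $sp<n$. Let $F,G$ be the functions $t\mapsto t$ and $t\mapsto e^{it}-1$, in either order. Assume that
\[
\sup_{\psi\in\mathcal D}\frac{[G(\psi)]_r}{1+[F(\psi)]_q}=\infty.
\]
Then there are $x_0\in\Omega$ and $\va\in C^\infty(\Omega\setminus\{x_0\};\R)$ such that $F(\va)\in B^s_{p,q}(\Omega)$ and $G(\va)\notin B^s_{p,r}(\Omega)$.
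\end{lemma}
\begin{proof}
Let $\kappa:=n/p-s>0$. Choose $\psi_m\in\mathcal D$ with $[G(\psi_m)]_r\ge4^mR_m$, where $R_m:=1+[F(\psi_m)]_q$. Let $\lambda_m$ be the largest power of $2$ such that $\lambda_m^\kappa R_m\le2^{-m}$. Then $\sum\lambda_m<\infty$. After discarding finitely many indices, we can line up in $\Omega$ disjoint open cubes $Q_m$ of side $5\lambda_m$ which converge to a point $x_0\in\Omega$. Let $\va_m$ be the copy of $\psi_m$ rescaled to the cube of side $\lambda_m$ concentric with $Q_m$. Set $\va:=\sum\va_m$, so that $F(\va)=\sum F(\va_m)$.

If $f$ is supported in $(0,1)^n$, then $\|f\|_{L^p}\le\|\Delta^2_{e_1}f\|_{L^p}\le[f]_q$. By scaling, the terms with $2^{-j}\le\lambda_m$ contribute $\lambda_m^\kappa[F(\psi_m)]_q$ to $[F(\va_m)]_q$. The other terms, and the $L^p$ norm, are
\[
\lesssim\lambda_m^{-s}\|F(\va_m)\|_{L^p}\le\lambda_m^\kappa[F(\psi_m)]_q.
\]
So $F(\va_m)$ has quasi-norm $\lesssim2^{-m}$ in $B^s_{p,q}$, and $F(\va)\in B^s_{p,q}$.

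If $|h|\le\lambda_m$ and $\Delta_h^2G(\va_m)(x)\ne0$, then $x$, $x+h$ and $x+2h$ lie in $Q_m$, where $\va=\va_m$. Hence $|G(\va)|_{B^s_{p,r}}\ge\lambda_m^\kappa[G(\psi_m)]_r\gtrsim2^m$ for every $m$.
\end{proof}

From now on $s=1$. For $\psi\in\mathcal D$ we set
\[
\Lambda_q(\psi):=\Big\|\Big(2^j\big\|\min(1,2^{-j}|\nabla\psi|)^2\big\|_{L^p}\Big)_{j\in\Z}\Big\|_{\ell^q}\in(0,\infty).
\]
This is a form of the Lorentz $L^{p,q}$ quasi-norm of $\nabla\psi$. We will use the identity
\begin{equation}\label{exp2}
\Delta_h^2e^{i\va}=e^{i\va}\Big[\big(e^{i\Delta_h\va}-1\big)^2+e^{2i\Delta_h\va}\big(e^{i\Delta_h^2\va}-1\big)\Big].
\end{equation}

\begin{lemma}\label{expo}
Let $\psi\in\mathcal D$. If $N=2^L$ is large enough, depending on $\psi$, then
\[
[e^{iN\psi}-1]_q\sim N\Lambda_q(\psi),
\]
with constants depending only on $n$, $p$ and $q$.
\end{lemma}
\begin{proof}
By \eqref{exp2} and Taylor's formula, for $|h|\le1$,
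\[
|\Delta_h^2e^{iN\psi}|=4\sin^2(Nh\cdot\nabla\psi/2)+O_\psi\big(\min(1,N|h|^2)\big).
\]
The error is supported in a fixed bounded set, so it contributes $O_\psi(N^{1/2})$ to \eqref{semi}. For the main term,
\[
\sup_{|h|\le t}\big\|\sin^2(Nh\cdot\nabla\psi/2)\big\|_{L^p}\sim\big\|\min(1,Nt|\nabla\psi|)^2\big\|_{L^p}.
\]
The upper bound is pointwise. The lower bound follows by averaging the $p$-th power over $h$, since $\int_{|\xi|\le1}|\sin(\xi\cdot v/2)|^{2p}\,d\xi\gtrsim\min(1,|v|)^{2p}$. Taking $t=2^{-j}$ and shifting the index by $L$, we obtain $N$ times the part of $\Lambda_q(\psi)$ with indices $j\ge-L$. This part tends to $\Lambda_q(\psi)$ as $L\to\infty$.
\end{proof}

\begin{lemma}\label{test}
For $J=2^L$, $L\ge1$, there are $\psi'_J,\psi''_J\in\mathcal D$ such that, for every $0<q\le\infty$,
\[
[\psi'_J]_q\sim J^{1/q-1/p},\quad\Lambda_q(\psi'_J)\sim1,\qquad[\psi''_J]_q\sim J^{1/p},\quad\Lambda_q(\psi''_J)\sim J^{1/q},
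\]
with constants independent of $J$.
\end{lemma}
\begin{proof}
Fix a nonzero real $\eta\in C_c^\infty((1/4,3/4)^n)$. Let $E_1,\dots,E_J\subset(0,1)^n$ be disjoint, where $E_\nu$ is, up to a null set, a union of dyadic cubes of side $2^{-k_\nu}$. Let $c_\nu>0$. On each such cube $2^{-k_\nu}(m+(0,1)^n)$, put
\[
\psi(x):=c_\nu2^{-k_\nu}\eta(2^{k_\nu}x-m),
\]
and let $\psi:=0$ elsewhere. Set
\[
A_j:=2^{jp}\sup_{|h|\le2^{-j}}\|\Delta_h^2\psi\|_{L^p}^p,\qquad D_j:=2^{jp}\int\min(1,2^{-j}|\nabla\psi|)^{2p},
\]
so that $[\psi]_q=\|(A_j^{1/p})_{j\ge0}\|_{\ell^q}$ and $\Lambda_q(\psi)=\|(D_j^{1/p})_{j\in\Z}\|_{\ell^q}$. We claim that
\begin{gather}
A_j\lesssim\sum_\nu c_\nu^p|E_\nu|\,2^{-p|j-k_\nu|},\qquad A_{k+3}\gtrsim\sum_{\nu;\,k_\nu=k}c_\nu^p|E_\nu|,\label{Aj}\\
D_j\sim2^{jp}\sum_\nu|E_\nu|\min(1,2^{-j}c_\nu)^{2p}.\label{Dj}
\end{gather}
The first estimate holds for a single bump by scaling, and at most three bumps contribute to $\Delta_h^2\psi$ at any point. For the second, take $h=2^{-k-3}e_1$. Wherever the second difference of a bump on a cube of side $2^{-k}$ is nonzero, the three points involved lie in that cube. So these bumps do not interact with any other, and it remains to note that $\Delta^2_{e_1/8}\eta\not\equiv0$. Finally, \eqref{Dj} holds because $|\nabla\psi|\lesssim c_\nu$ on $E_\nu$, while $|\nabla\psi|\gtrsim c_\nu$ on a fixed proportion of $E_\nu$.

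For $\psi'_J$ we use one slope and $J$ scales:
\[
E_\nu:=\big((\nu-1)/J,\nu/J\big)\times(0,1)^{n-1},\qquad k_\nu:=L+\nu,\qquad c_\nu:=1.
\]
By \eqref{Aj}, $A_j\lesssim J^{-1}2^{-p\dist(j,[L+1,L+J])}$, and $A_j\gtrsim J^{-1}$ for $J$ values of $j$. By \eqref{Dj}, $D_j\sim2^{-p|j|}$. This gives the first two estimates.

For $\psi''_J$ we use one scale and $J$ slopes:
\[
E_\nu:=(2^{-\nu},2^{1-\nu})\times(0,1)^{n-1},\qquad k_\nu:=J,\qquad c_\nu:=2^{\nu/p}.
\]
By \eqref{Aj}, $A_j\lesssim J2^{-p|j-J|}$ and $A_{J+3}\gtrsim J$. By \eqref{Dj},
\[
D_j\sim\sum_{\nu=1}^J2^{-|jp-\nu|}\sim2^{-\dist(jp,[1,J])}.
\]
This gives the last two estimates.
\end{proof}

\end{document}
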